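# Beating the integrality gap for vertex cover with a given odd cycle transversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashaev and Schäfer approximate weighted vertex cover within $1+1/\rho$ when given a stable odd cycle transversal $S$ such that $G/S$ has odd girth $2\rho-1$. The integrality gap of the standard LP on these instances is $R=1+1/(2\rho-1)$. We give an algorithm whose ratio is strictly below this gap. On graphs of maximum degree $\Delta$ the ratio is
$$R-\Big(\tfrac R2\,\Phi^{-1}(R/2)^2-o(1)\Big)\frac1{\ln\Delta},$$
where $\Phi$ is the standard normal distribution function. We prove that both terms, including the constant, are optimal under the Unique Games Conjecture. We also improve the Kashaev–Schäfer bound for arbitrary transversals, and we determine the optimal leading term when a colouring of $G[S]$ is given.

## 1. Introduction

### 1.1 Setting

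Call a vertex-weighted graph $(G,w)$ *reduced* if it comes with a probability distribution $y$ on its edges such that $w_v=\sum_{e\ni v}y_e$ for all $v$. Then $w(V)=2$, the standard LP relaxation has value $1$, and every vertex cover $C$ satisfies
$$w(C)=1+y(E[C]).\tag{1}$$
By the Nemhauser–Trotter theorem [NT] and complementary slackness, every instance can be replaced in polynomial time by an induced subgraph that is reduced after scaling. Any approximation ratio for the subgraph carries over to the original graph [KS, §§2–3].

An *odd cycle transversal* is a set $S$ such that $G-S$ is bipartite. As in [KS], $S$ is part of the input and has two parameters:

- $2\rho-1$ is the odd girth of the contracted graph $G/S$, with $\rho=\infty$ if $G/S$ is bipartite;
- $\alpha=y(E[S])$, for a reduced instance.

We write $n$ for the number of vertices, $\Delta$ for a bound on the maximum degree, and $\chi_f$ for the fractional chromatic number.

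### 1.2 Best previous results

The main theorem of Kashaev and Schäfer [KS] gives the ratio $1+1/\rho$ for stable $S$. For arbitrary $S$ it gives
$$R_{\rm KS}(\rho,\alpha)=(1+1/\rho)(1-\alpha)+2\alpha .$$
They show that these bounds are tight for their algorithm.

For stable $S$ they also bound the integrality gap by $1+1/(2\rho-1)$, using Singh's formula $2-2/\chi_f$ [S]. Their fractional colouring is explicit, so this bound is algorithmic. We therefore take $1+1/(2\rho-1)$ as the ratio to beat. For $\rho=2$ it is the case $k=3$ of Hochbaum's ratio $2-2/k$ for $k$-coloured graphs [Ho].

For general graphs, Halperin [Ha] obtains $2-(2-o(1))\ln\ln\Delta/\ln\Delta$, and Austrin, Khot and Safra [AKS] prove a matching Unique Games lower bound. Karakostas [Ka] obtains $2-\Theta(1/\sqrt{\log n})$. These ratios tend to $2$, so for large $\Delta$ they do not improve any fixed ratio below $2$.

Kumar, Manokaran, Tulsiani and Vishnoi [KMTV] convert LP gap instances into Unique Games hardness, up to an arbitrarily small additive constant. See [GSS] for partite instances. These results do not determine the dependence on the degree.

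### 1.3 New results

Our algorithms run in randomized polynomial time, and ratios hold in expectation. *UG-hard* means hard under a randomized reduction from the gap problem in Khot's Unique Games Conjecture [Kh]; see §4.3. A proof of the conjecture was announced in September 2026 [O]. Granting it, our lower bounds assume only $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Our proofs do not use that preprint.

For $1<R<2$ define
$$c(R)=\frac R2\,\Phi^{-1}(R/2)^2>0 .$$
In Theorems 1–3, $\Delta\to\infty$ with the other parameters fixed.

**Theorem 1 (stable transversals).** *Let $2\le\rho<\infty$ and $R=1+1/(2\rho-1)$. Consider weighted graphs given with a stable odd cycle transversal of parameter $\rho$.*

*(a) The ratio $R-(c(R)-o(1))/\ln\Delta$ is achievable.*

*(b) For every $\gamma>0$ and all large $\Delta$, the ratio $R-(c(R)+\gamma)/\ln\Delta$ is UG-hard.*

*The hard instances have equal vertex weights. Statements (a) and (b) also hold, with $R=2-2/\chi_f(H)$, for weighted graphs given with a homomorphism to any fixed non-bipartite graph $H$.*

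For example, the optimal ratio is $4/3-(0.123\ldots+o(1))/\ln\Delta$ for $\rho=2$, and $6/5-(0.038\ldots+o(1))/\ln\Delta$ for $\rho=3$. The main theorem of [KS] gives $3/2$ and $4/3$ respectively. Taking $H=K_k$ gives the sharp improvement of Hochbaum's ratio.

**Theorem 2 (arbitrary transversals).** *Let $2\le\rho\le\infty$, let $\alpha$ be rational, and suppose $R=R_{\rm KS}(\rho,\alpha)\in(1,2)$. Consider reduced instances with parameters $(\rho,\alpha)$.*

*(a) The ratio $R-(c(R)-o(1))/\ln\Delta$ is achievable.*

*(b) For some constant $C$ and all large $\Delta$, the ratio $R-C/\ln\Delta$ is UG-hard. If $\rho\in\{2,\infty\}$, every $C>c(R)$ works.*

So the leading term $R_{\rm KS}$ can only be lowered by using more information about $S$. We determine exactly how much a colouring of $G[S]$ helps. For $k\ge1$ and $\rho<\infty$ put
$$M(q)=\max\Big\{\frac q{\rho-1},\ q\Big(1-\frac1k\Big),\ \frac{1+q(1-2/k)}{\rho}\Big\},$$
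$$R_k(\rho,\alpha)=1+\min_{0\le q\le1}\Big[\alpha\Big(1-\frac{2q}k\Big)+(1-\alpha)M(q)\Big].\tag{2}$$
When $k=1$ we require $\alpha=0$.

**Theorem 3 (coloured transversals).** *Let $\rho<\infty$, and suppose a proper $k$-colouring of $G[S]$ is also given. Then Theorem 2 holds with $R_k$ in place of $R_{\rm KS}$. Moreover $R_k\le R_{\rm KS}$, with strict inequality exactly when $2\alpha\rho>(1-\alpha)(k-2)$.*

For instance, if $G[S]$ is bipartite and $\rho\ge3$, then
$$R_2=1+\min\Big\{\alpha+\frac{1-3\alpha}\rho,\ \frac{1-\alpha}2\Big\}.$$

All three algorithms rest on the following theorem. Its part (ii) shows that the improvement is strict for every $\Delta$.

**Theorem 4.** *Suppose we are given a reduced instance and a vertex cover of weight at most $R$, where $1<R\le2$. Then each of the following ratios is achievable:*

*(i) $R-c(R)/\ln\Delta+O_R((\ln\Delta)^{-3/2})$, if $R<2$ and $\Delta$ is large;*

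*(ii) $R-\dfrac{(R-1)^2}{32\ln(2\Delta/(R-1))}$, for every $\Delta\ge1$;*

*(iii) $R-\Omega\big((R-1)/\sqrt{\log n}\big)$.*

We leave one quantity open. For non-stable $S$ and $3\le\rho<\infty$, Theorems 2 and 3 determine the second-order term only up to a constant factor.

**Methods and credit.** We use the standard semidefinite relaxation [KG] and Gaussian threshold rounding as in [KMS, Ha], with thresholds depending on the bias of a vertex as in [LLZ]. A loss of order $\sqrt{\varepsilon\log\Delta}$ also appears in the work of Ghoshal and Louis on odd cycle transversals [GL]. Theorem 4(iii) is a short application of [ACMM]. The reduction uses the biased long code and random sparsification of [AKS], with one copy for each vertex of a template graph, as in [KMTV, GHLMM].

The exact constant comes from two further ingredients. Lemma 5 uses affine thresholds, which average exactly against the LP dual solution. Lemma 9 shows that, on the hard instances, mixing the colouring with Gaussian rounding gains nothing.

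## 2. Rounding below the LP bound

As usual, we suppress the arbitrarily small errors from solving semidefinite programs and sampling Gaussians. Both applications of the next lemma have slack that absorbs them.

**Lemma 5.** *Let $(G,w,y)$ be reduced, with optimum $1+\varepsilon$. For any $\lambda>0$ one can find a random vertex cover of expected weight at most*
$$2\Phi(\lambda\sqrt\varepsilon)+2\Delta\,\Phi(-\lambda).$$

*Proof.* Minimize $\sum_v w_v(1+b_v)/2$, where $b_v=\langle a_0,a_v\rangle$, over unit vectors $a_0$ and $(a_v)_{v\in V}$ satisfying
$$\langle a_0-a_u,\ a_0-a_v\rangle=0\qquad(uv\in E).$$
This is a relaxation: given a cover, put $a_v=a_0$ on it and $a_v=-a_0$ off it.

For an edge $uv$ let $\sigma_{uv}=(b_u+b_v)/2$. The constraint gives $\|a_u+a_v\|^2=4\sigma_{uv}$, so $\sigma_{uv}\ge0$. The objective equals $1+\sum_e y_e\sigma_e$. At an optimum, therefore, $s:=(\sum_e y_e\sigma_e)^{1/2}\le\sqrt\varepsilon$. If $s=0$, replace it by an arbitrarily small positive number.

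Define thresholds
$$t_v=\frac\lambda2\Big(s+\frac{b_v}s\Big).$$
For every edge $uv$, the arithmetic–geometric mean inequality gives
$$t_u+t_v=\lambda\Big(s+\frac{\sigma_{uv}}s\Big)\ge2\lambda\sqrt{\sigma_{uv}}=\lambda\|a_u+a_v\|.\tag{3}$$
Averaging the first equality in (3) gives
$$\sum_{uv\in E}y_{uv}\frac{t_u+t_v}2\le\lambda s.\tag{4}$$

Draw a standard Gaussian vector $\mathbf g$ and let $J=\{v:\langle\mathbf g,a_v\rangle>t_v\}$. Output $V\setminus J$ together with all vertices of $J$ that have a neighbour in $J$. This is a vertex cover.

By (3), a given edge lies inside $J$ with probability at most $\Phi(-\lambda)$. So the vertices taken from $J$ have expected weight at most $2\Delta\Phi(-\lambda)$.

For $t,x\ge0$ we have $\Phi'(t+x)\le\Phi'(t-x)$, and hence $\Phi(t+x)+\Phi(t-x)\le2\Phi(t)$. Since $t_u+t_v\ge0$ on every edge,
$$\mathbb E\,w(V\setminus J)=\sum_{uv}y_{uv}\big(\Phi(t_u)+\Phi(t_v)\big)\le2\sum_{uv}y_{uv}\,\Phi\Big(\frac{t_u+t_v}2\Big)\le2\Phi(\lambda s).$$
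The last step uses (4) and the concavity of $\Phi$ on $[0,\infty)$. ∎

**Proof of Theorem 4.** Let the optimum be $1+\varepsilon$. In each part we compute a second cover and return the lighter of the two. The given cover has ratio at most $R/(1+\varepsilon)$.

(i) Apply Lemma 5 with $\lambda=\sqrt{2\ln\Delta}$. The bound $\Phi(-\lambda)\le\Phi'(\lambda)/\lambda$ gives $2\Delta\Phi(-\lambda)\le(\ln\Delta)^{-1/2}$. Put
$$z'=\Phi^{-1}\big(R/2-(\ln\Delta)^{-1/2}\big)=\Phi^{-1}(R/2)-O_R\big((\ln\Delta)^{-1/2}\big),$$
which is positive for large $\Delta$.

If $\lambda\sqrt\varepsilon\le z'$, the new cover has expected weight at most $R-(\ln\Delta)^{-1/2}$, which is better than required. Otherwise the given cover has ratio at most
$$\frac R{1+z'^2/(2\ln\Delta)}=R-\frac{c(R)}{\ln\Delta}+O_R\big((\ln\Delta)^{-3/2}\big).$$

(ii) Put $\beta=R-1$, $\lambda^2=2\ln(2\Delta/\beta)$ and $\varepsilon_0=\beta^2/(16\lambda^2)<\beta/4$. The claimed ratio is $R-\varepsilon_0$.

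We have $2\Phi(-\lambda)\le e^{-\lambda^2/2}$, and $2\Phi(x)\le1+x$ for $x\ge0$. If $\varepsilon\le\varepsilon_0$, Lemma 5 gives expected weight at most $1+\beta/4+\beta/2<R-\varepsilon_0$. Otherwise the given cover has ratio at most $R/(1+\varepsilon_0)\le R-\varepsilon_0$.

(iii) Weighted Min 2CNF Deletion on $n$ variables has a randomized $A$-approximation with $1\le A=O(\sqrt{\log n})$ [ACMM]. For each edge $uv$, create a clause $x_u\vee x_v$ of weight $1$ and a clause $\neg x_u\vee\neg x_v$ of weight $y_{uv}$.

By (1), an optimal cover violates clauses of total weight $\varepsilon$. Conversely, an assignment violating weight $\zeta$ yields a cover of weight at most $1+\zeta$. To see this, add one endpoint of each uncovered edge, at cost at most $1$ per edge.

We therefore obtain the ratio
$$\frac{\min\{1+A\varepsilon,\ R\}}{1+\varepsilon}\le\frac R{1+(R-1)/A}\le R-\frac{R-1}A.\qquad∎$$

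## 3. The exact LP bound

In this section $\rho<\infty$ and $g=2\rho-1$. The cycle $C_g$ has vertex set $\mathbb Z_g$ and edges $e_j=\{j,j+1\}$. The following lemma restates the layer decomposition of [KS].

**Lemma 6.** *One can compute a map $\varphi:V\to\mathbb Z_g$ with $\varphi^{-1}(0)=S$ that sends every edge outside $E[S]$ to an edge of $C_g$.*

*Proof.* Let $(A,B)$ be a bipartition of $G-S$. Let $D(v)$ be $1$ plus the distance in $G-S$ from $N(S)\cap A$ to $v$. Where it is finite, $D$ is odd on $A$ and even on $B$. Put $\varphi=0$ on $S$, $\varphi=\min(D,g-2)$ on $A$, and $\varphi=\min(D,g-1)$ on $B$.

Consider an edge $ab$ with $a\in A$ and $b\in B$. If $D(a)\le g-2$, then $D(b)=D(a)\pm1$ and neither value is truncated. Otherwise $D(a)\ge g$ and $D(b)\ge g-1$, so the edge maps to $\{g-2,g-1\}$.

Neighbours of $S$ in $A$ map to $1$. If $b\in B$ is a neighbour of $S$ with $D(b)<\infty$, then $G/S$ has an odd cycle of length $D(b)+1$. So every neighbour $b\in B$ of $S$ has $D(b)\ge g-1$ and maps to $g-1$. ∎

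Let $H_{\rho,k}$ be the graph obtained from $C_g$ by replacing the vertex $0$ with a $k$-clique $K$, all of whose vertices are adjacent to $1$ and $g-1$.

**Lemma 7.**

*(a) Given a reduced instance with parameters $(\rho,\alpha)$ and a proper $k$-colouring of $G[S]$, one can find a cover of weight at most $R_k(\rho,\alpha)$ in polynomial time.*

*(b) For rational $\alpha$, there is a rational distribution $\bar y$ on $E(H_{\rho,k})$ with $\bar y(E[K])=\alpha$, for whose induced weights the minimum cover weight is $R_k(\rho,\alpha)$.*

*(c) $R_k\le R_{\rm KS}$, with strict inequality exactly when $2\alpha\rho>(1-\alpha)(k-2)$.*

*Proof.* Say that a stable set $I$ *misses* an edge if it contains neither endpoint. By (1), the cover $V\setminus I$ has weight $1$ plus the $y$-mass of the missed edges.

(a) For $0\le j\le g-1$, the stable set $I_j=\{j+2,j+4,\dots,j+g-1\}$ of $C_g$ misses only $e_j$. It contains $0$ exactly when $j$ is odd.

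Let $q$ attain the minimum in (2), and write $M=M(q)$. Choose a probability distribution $(\nu_j)$ such that:

- $\nu_j=q/(\rho-1)$ for the $\rho-1$ odd values of $j$;
- $\nu_0,\ \nu_{g-1}\le M-q(1-1/k)$;
- $\nu_j\le M$ for the other $\rho-2$ even values of $j$.

This is possible because the upper bounds are nonnegative and sum to $\rho M-2q(1-1/k)\ge1-q$.

Pick $j\sim\nu$ and a uniformly random colour. Let $I$ be $\varphi^{-1}(I_j)$ with the vertices of $S$ of all other colours removed. Then $I$ is stable. It misses an edge with probability

- $1-2q/k$, if the edge is in $E[S]$;
- $\nu_j+q(1-1/k)\le M$, if the edge maps to $e_j$ with $j\in\{0,g-1\}$;
- $\nu_j\le M$, if the edge maps to any other $e_j$.

So $\mathbb E\,w(V\setminus I)\le R_k$. There are at most $gk$ outcomes, and we return the best one.

(b) Consider any random stable set of $H_{\rho,k}$, with marginals $p_v$. Put $q=\sum_{v\in K}p_v\le1$ and $\Sigma=\sum_{i=1}^{g-1}p_i$. Then $q+p_1\le1$. Also $q+\Sigma\le\rho-1$, since stable sets have at most $\rho-1$ vertices.

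Let $t$ be the largest probability with which an edge outside $E[K]$ is missed. Choose $s\in K$ with $p_s\le q/k$. We obtain three bounds:

- The edges $\{1,2\},\{3,4\},\dots,\{g-2,g-1\}$ give $(\rho-1)t\ge\rho-1-\Sigma\ge q$.
- The edge $\{s,1\}$ gives $t\ge1-q/k-p_1\ge q(1-1/k)$.
- The $\rho$ edges $\{s,1\},\{2,3\},\dots,\{g-1,s\}$ give $\rho t\ge\rho-2q/k-\Sigma\ge1+q(1-2/k)$.

Thus $t\ge M(q)$. If $k\ge2$, averaging shows that some edge of $K$ is missed with probability at least $1-2q/k$.

Hence, against every random stable set, some $\bar y$ with $\bar y(E[K])=\alpha$ has expected missed mass at least $R_k-1$. By the minimax theorem, a single $\bar y$ works against all stable sets. It can be taken rational, as an optimal solution of a rational linear program. Part (a) gives equality.

(c) The expression minimized in (2) is convex in $q$ and equals $R_{\rm KS}-1$ at $q=0$. Near $0$, the third term of $M$ is the largest. So the right derivative at $0$ is $\big((1-\alpha)(k-2)-2\alpha\rho\big)/(k\rho)$, and the claim follows. ∎

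## 4. Hardness

Fix a graph $H$ on $h$ vertices, with nonnegative rational weights $\omega$ of total $2$. Let $R$ be its minimum cover weight, so its heaviest stable set has weight $2-R$.

A *blow-up* of $(H,\omega)$ is a weighted graph on a set $V(H)\times\Omega$ such that:

- the vertex $(i,a)$ has weight $\omega_i/|\Omega|$;
- the projection to $H$ is a homomorphism;
- for every edge $ij$ of $H$, the graph contains a perfect matching between the fibres over $i$ and $j$.

Call $\theta\in(0,1/2)$ *admissible* if every stable set $I$ of $H$, including the empty set, satisfies
$$\omega(I)+\theta\,\omega\big(V(H)\setminus N[I]\big)\le2-R.\tag{5}$$
Here $N[I]$ is the closed neighbourhood of $I$. We will use two cases.

- **(A1)** If $H$ is not bipartite, then $1/\chi_f(H)$ is admissible. Indeed, $H-N[I]$ has a stable set carrying at least a $1/\chi_f(H)$ fraction of its weight, and this set can be added to $I$.
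- **(A2)** If $H$ is complete and $1<R<2$, then $1-R/2$ is admissible. For $I=\emptyset$, (5) is an equality. Otherwise $N[I]=V(H)$.

**Theorem 8.** *Let $\theta=\Phi(-z)$ be admissible. For every $\gamma>0$ and all large $\Delta$, the ratio*
$$R-\frac{Rz^2/2+\gamma}{\ln\Delta}$$
*is UG-hard on blow-ups of $(H,\omega)$ of maximum degree at most $\Delta$. This holds with the projection and the matchings given.*

### 4.1 A convexity lemma

Define $\psi(p)=\Phi(-2z-\Phi^{-1}(p))$, with $\psi(0)=1$ and $\psi(1)=0$. This is a continuous, strictly decreasing involution of $[0,1]$ that fixes $\theta$. It is convex, because $\psi'(\Phi(t))=-e^{-2zt-2z^2}$ increases with $t$.

**Lemma 9.** *If $p\in[0,1]^{V(H)}$ satisfies $p_j\le\psi(p_i)$ whenever $i$ and $j$ are adjacent, then $\sum_i\omega_ip_i\le2-R$.*

*Proof.* The set $B=\{i:p_i>\theta\}$ is stable. Choose $\tau$ uniformly in $(\theta,1)$ and let $I=\{i:p_i>\tau\}\subseteq B$. Put $Y_i=1$ on $I$, $Y_i=0$ on $N[I]\setminus I$, and $Y_i=\theta$ elsewhere. By (5), $\sum_i\omega_iY_i\le2-R$. It suffices to prove $\mathbb EY_i\ge p_i$ for all $i$.

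A vertex $i\in B$ has no neighbour in $I$, so
$$\mathbb EY_i=\theta+(1-\theta)\Pr[\tau<p_i]=p_i.$$

For $j\notin B$, let $p^*$ be the maximum of $\theta$ and the values $p_i$ at the neighbours of $j$. Then $p_j\le\psi(p^*)$. By convexity, $\psi$ lies below its chord from $(\theta,\theta)$ to $(1,0)$. Hence
$$\mathbb EY_j=\theta\,\frac{1-p^*}{1-\theta}\ge\psi(p^*)\ge p_j.\qquad∎$$

### 4.2 Parameters and analytic tools

Fix a small $\kappa>0$. Implied constants may depend on $H,\omega,z$ and $\kappa$, but not on $\Delta$. Let $m=2\ell+1$ be the largest odd integer not exceeding $2\ln\Delta/(z+2\kappa)^2$. Put
$$\eta=(\ln\Delta)^{-2},\qquad d=\Big\lfloor\frac\Delta{3h}\Big\rfloor,\qquad r=\frac\ell{\ell+1},\qquad c_0=\frac12\Big(1-\frac{(z+\kappa)^2}{(z+2\kappa)^2}\Big)>0.$$
Let $Z_1,Z_2$ be jointly Gaussian standard normal variables with correlation $-r$, and define
$$\Gamma(p,p')=\Pr\big[Z_1\le\Phi^{-1}(p),\ Z_2\le\Phi^{-1}(p')\big].$$

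**Lemma 10.** *Let $\Delta$ be large. If $p\in[0,1]^{V(H)}$ satisfies $\Gamma(p_i,p_j)<\Delta^{-1+c_0}$ for all $ij\in E(H)$, then $\sum_i\omega_ip_i\le2-R+2\eta$.*

*Proof.* Put $\hat p_i=0$ if $p_i<\eta$, and $\hat p_i=\min(p_i,1-\eta)$ otherwise. Then $\hat p_i\le p_i\le\hat p_i+\eta$. It suffices to show that $\hat p$ satisfies the hypothesis of Lemma 9.

Suppose $\hat p_j>\psi(\hat p_i)$ for adjacent $i,j$. Then $\hat p_i\neq0$, so $\hat p_i\in[\eta,1-\eta]$. Thus $t=\Phi^{-1}(\hat p_i)$ satisfies $|t|\le2\sqrt{\ln\ln\Delta}$, and
$$\Gamma(p_i,p_j)\ge\Pr[Z_1\le t,\ Z_2\le-2z-t].$$
The variables $Z_+=(Z_1+Z_2)/2$ and $Z_-=(Z_1-Z_2)/2$ are independent, with variances $1/(m+1)$ and $m/(m+1)$. The event above holds whenever
$$Z_+\le-z-\kappa\qquad\text{and}\qquad|Z_--(t+z)|\le\kappa.$$
The first condition has probability $\Phi(-(z+\kappa)\sqrt{m+1})=\Delta^{-1+2c_0-o(1)}$. The second has probability at least $\exp(-O(\ln\ln\Delta))$, uniformly in $t$. For large $\Delta$ their product exceeds $\Delta^{-1+c_0}$, a contradiction. ∎

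Let $P=\{0,\dots,\ell-1\}\subset\mathbb Z_m$. Define a symmetric stochastic matrix $T$ on $\mathbb Z_m$ by
$$T(x,x')=\begin{cases}0&\text{if }x,x'\in P,\\ 1/(\ell+1)&\text{if exactly one of }x,x'\text{ is in }P,\\ 1/(\ell+1)^2&\text{if }x,x'\notin P.\end{cases}$$
It has rank $2$ and trace $1/(\ell+1)$. Its nonzero eigenvalues are therefore $1$ and $-r$, each simple.

Give $\mathbb Z_m^L$ the uniform measure. For $f:\mathbb Z_m^L\to[0,1]$, the *low-degree influence* $\mathrm{Inf}_a^{\le D}(f)$ is the sum of the squared Fourier coefficients of degree at most $D$ that involve coordinate $a$. It is convex in $f$ and at most $1$, and $\sum_a\mathrm{Inf}_a^{\le D}(f)\le D$. We use the following theorem of Dinur, Mossel and Regev, specialized to $T$.

**Theorem [DMR, Theorem 3.1].** *For every $\varepsilon'>0$ there are $\delta>0$ and $D\in\mathbb N$, independent of $L$, with the following property. If $f,f':\mathbb Z_m^L\to[0,1]$ satisfy $\min\{\mathrm{Inf}_a^{\le D}(f),\mathrm{Inf}_a^{\le D}(f')\}<\delta$ for all $a$, then*
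$$\langle f,T^{\otimes L}f'\rangle\ge\Gamma(\mathbb Ef,\mathbb Ef')-\varepsilon'.$$

Fix $\delta$ and $D$ for $\varepsilon'=1/d$, and set
$$\xi=\eta\cdot\min\Big\{\frac1{40h^2d},\ \frac{\delta^2}{4hD}\Big\}.$$

### 4.3 Proof of Theorem 8

A *unique game* is a list of constraints $(u,v,\pi)$, where $u\in U$, $v\in W$, the sets $U$ and $W$ are disjoint, and $\pi$ is a permutation of $[L]$. A labelling $\Lambda:U\cup W\to[L]$ satisfies the constraint if $\pi(\Lambda(u))=\Lambda(v)$. The *value* is the largest fraction of constraints that a labelling satisfies.

The Unique Games Conjecture states that for every $\xi>0$ there is an $L$ for which it is NP-hard to distinguish value at least $1-\xi$ from value at most $\xi$. We reduce from this problem, with the $\xi$ fixed above.

View the game as a distribution on constraints. We may assume that $v$ is uniform on $W$. To arrange this, replace each $v$ by $\deg(v)$ twins, and send each constraint at $v$ to a uniformly random twin. The value is unchanged, since for any labelling of $U$ the twins share a best label.

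**Construction.** Let $\Omega=W\times\mathbb Z_m^L$ and $N=|\Omega|$. For $x\in\mathbb Z_m^L$ define $x^\pi$ by $(x^\pi)_{\pi(a)}=x_a$. Define a distribution $\mu$ on $\Omega\times\Omega$ as follows.

1. Draw $u$ from its marginal. Then draw two constraints $(u,v,\pi)$ and $(u,v',\pi')$ independently given $u$.
2. Draw $x$ uniformly, and draw $x'\sim T^{\otimes L}(x,\cdot)$.
3. Output $\big((v,x^\pi),\ (v',(x')^{\pi'})\big)$.

Both marginals of $\mu$ are uniform.

The graph $G$ has vertex set $V(H)\times\Omega$, with weight $\omega_i/N$ on each vertex over $i$. Orient the edges of $H$ arbitrarily. For each edge $ij$ of $H$ add two kinds of edges.

- *Matching edges.* Join $(i,v,x)$ to $(j,v,x+(\ell,\dots,\ell))$ for all $(v,x)\in\Omega$.
- *Sampled edges.* Draw $dN$ independent pairs $(a,b)\sim\mu$, and join $(i,a)$ to $(j,b)$ for each.

Call a vertex *overloaded* if it occurs in more than $2hd$ samples. Delete all sampled edges at overloaded vertices. The result is a blow-up of maximum degree at most $2hd+h\le\Delta$. For fixed $\Delta$ and $L$, the construction takes polynomial time.

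**Completeness.** Suppose $\Lambda$ has value at least $1-\xi$. Let $Q=\{(v,x):x_{\Lambda(v)}\in P\}$. The set $V(H)\times Q$ has weight $2\ell/m=1-1/m$. It spans no matching edge, because $P\cap(P+\ell)=\emptyset$.

If both constraints in step 1 are satisfied, the output cannot lie in $Q\times Q$, since $T$ vanishes on $P\times P$. So $\mu(Q\times Q)\le2\xi$. By Markov's inequality, with probability at least $0.9$, the set $V(H)\times Q$ spans at most $20\xi h^2dN$ sampled edges. Removing one endpoint of each loses weight at most $40\xi h^2d\le\eta$. Taking the complement gives
$$\mathrm{OPT}(G)\le1+\frac1m+\eta.\tag{6}$$

**Soundness.** Suppose the game has value at most $\xi$. With probability at least $0.8$, both of the following events hold.

1. *The overloaded vertices have total weight at most $20/d$.* The number of samples at a vertex is a sum of independent indicators, with mean and variance at most $hd$. By Chebyshev's inequality, the vertex is overloaded with probability at most $1/d$. By Markov's inequality, the event fails with probability at most $0.1$.

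2. *For every oriented edge $ij$ and all $A,B\subseteq\Omega$ with $\mu(A\times B)\ge2/d$, some sample for $ij$ lies in $A\times B$.* By a union bound, this fails with probability at most $h^24^Ne^{-2N}$. That is below $0.1$, since $N\ge m$ is large.

Assume both events. Take any stable set of $G$, remove its overloaded vertices, and call the rest $J$. Let $J_i\subseteq\Omega$ be its fibre over $i$. By the second event, $\mu(J_i\times J_j)<2/d$ for every edge $ij$.

Define
$$f_{i,v}(x)=\mathbf 1[(v,x)\in J_i],\qquad F_{i,u}(x)=\mathbb E_{(v,\pi)\mid u}\,f_{i,v}(x^\pi),\qquad p_{i,u}=\mathbb E_xF_{i,u}(x).$$
Then
$$w(J)=\mathbb E_u\sum_i\omega_ip_{i,u},\qquad\quad \mathbb E_u\langle F_{i,u},T^{\otimes L}F_{j,u}\rangle<\frac2d\quad(ij\in E(H)).\tag{7}$$

Call $u$ *influential* if $\mathrm{Inf}_a^{\le D}(F_{i,u})\ge\delta$ for some $i$ and $a$. We claim that $\Pr[u\text{ is influential}]\le\eta$.

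To prove this, label each influential $u$ with such an $a$. Label each $v\in W$ with a uniformly random element of
$$\mathcal L_v=\{b:\ \mathrm{Inf}_b^{\le D}(f_{i,v})\ge\delta/2\text{ for some }i\},$$
if this set is nonempty. Choose all other labels arbitrarily. Note that $|\mathcal L_v|\le2hD/\delta$.

For an influential $u$, convexity gives $\mathbb E_{(v,\pi)\mid u}\mathrm{Inf}^{\le D}_{\pi(a)}(f_{i,v})\ge\delta$. Hence $\pi(a)\in\mathcal L_v$ with conditional probability at least $\delta/2$. The labelling therefore has expected value at least $\Pr[u\text{ is influential}]\cdot\delta^2/(4hD)$. This is at most $\xi$, which proves the claim.

Apply the theorem of [DMR] to each non-influential $u$. The inner products in (7) are nonnegative, so for every edge $ij$,
$$\mathbb E_u\big[\mathbf 1[u\text{ is not influential}]\ \Gamma(p_{i,u},p_{j,u})\big]\le\frac3d.$$
By Markov's inequality, the vector $(p_{i,u})_i$ violates the hypothesis of Lemma 10 with probability at most
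$$\eta+3h^2\Delta^{1-c_0}/d=O(\eta).$$
We always have $\sum_i\omega_ip_{i,u}\le2$. So Lemma 10 and (7) give $w(J)\le2-R+O(\eta)$. The overloaded vertices add at most $20/d=O(\eta)$. Therefore
$$\mathrm{OPT}(G)\ge R-O(\eta).\tag{8}$$

**Conclusion.** The ratio between (8) and (6) is at least
$$\frac{R-O(\eta)}{1+1/m+\eta}=R-\frac{R(z+2\kappa)^2}{2\ln\Delta}-O\big((\ln\Delta)^{-2}\big).$$
Choose $\kappa$ small in terms of $\gamma$, and then take $\Delta$ large. This ratio then exceeds the one in Theorem 8. ∎

## 5. Proofs of Theorems 1–3

We first record two facts about blow-ups.

First, suppose $\omega$ is induced by a distribution $\bar y$ on $E(H)$. Spreading each $\bar y_{ij}$ evenly over the corresponding perfect matching makes the blow-up reduced.

Second, in a blow-up $G$ of $H_{\rho,k}$, let $S$ be the union of the fibres over $K$. The projection properly $k$-colours $G[S]$, and it maps $G-S$ to a path. So $S$ is an odd cycle transversal. The graph $G/S$ maps homomorphically to $C_{2\rho-1}$, and following the matchings produces a cycle of that length. So $G/S$ has odd girth exactly $2\rho-1$.

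**Proof of Theorem 1.** Suppose $G$ is given with a homomorphism to $H$. Passing to a reduced induced subgraph preserves the homomorphism and the degree bound. Push the weights forward to $H$. The heaviest stable set of $H$ has weight at least $2/\chi_f(H)$. The complement of its preimage is a cover of weight at most $R=2-2/\chi_f(H)$. Theorem 4(i) now gives (a).

For (b), LP duality gives rational weights $\omega$ on $H$, of total $2$, whose heaviest stable set has weight exactly $2/\chi_f(H)$. By (A1), $\theta=1/\chi_f(H)=1-R/2$ is admissible. So $z=\Phi^{-1}(R/2)$ and $Rz^2/2=c(R)$, and Theorem 8 gives (b).

For stable transversals take $H=C_g=H_{\rho,1}$, with $g=2\rho-1$. Here $\chi_f=2g/(g-1)$, so $R=1+1/g$, and $\omega$ can be taken uniform. Lemma 6 supplies the homomorphism for (a). The second fact above supplies the transversal for (b). ∎

**Proof of Theorem 3.** The algorithm is Lemma 7(a) followed by Theorem 4(i). The comparison with $R_{\rm KS}$ is Lemma 7(c).

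For hardness, apply Theorem 8 and (A1) to $H_{\rho,k}$ with the weights from Lemma 7(b). By the two facts above, its blow-ups are reduced instances with parameters $(\rho,\alpha)$ and a $k$-colouring of $G[S]$.

If $\rho=2$, then $H_{2,k}=K_{k+2}$. In that case (A2) applies and gives hardness for every $C>c(R)$. ∎

**Proof of Theorem 2.** The assumption $R<2$ means that $\alpha<1$.

Suppose first that $\rho<\infty$. Give the vertices of $S$ distinct colours. Lemma 7(a) and (c) produce a cover of weight at most $R_{\rm KS}$, and Theorem 4(i) gives (a). For (b), fix $k\ge2$ with $(1-\alpha)(k-2)\ge2\alpha\rho$. Then $R_k=R_{\rm KS}$, and Theorem 3 applies.

Now suppose $\rho=\infty$, so that $R=1+\alpha$ with $0<\alpha<1$. Take the side of a bipartition of $G/S$ that contains the contracted vertex, and replace that vertex by $S$. By (1), this is a cover of weight $1+\alpha$. Theorem 4(i) gives (a).

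For (b), fix an integer $k\ge(1+\alpha)/(1-\alpha)$. Let $H=K_{k+1}$ consist of a $k$-clique $K$ and one further vertex $v$. Spread mass $\alpha$ evenly over $E[K]$, and mass $1-\alpha$ evenly over the edges at $v$. Then $v$ has weight $1-\alpha$, and each vertex of $K$ has weight $(1+\alpha)/k\le1-\alpha$. So the minimum cover weight is $1+\alpha$.

In a blow-up, let $S$ be the union of the fibres over $K$. Then $G/S$ is a star and $y(E[S])=\alpha$. Theorem 8 and (A2) give (b) for every $C>c(R)$. ∎
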